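\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Eigenvalue distribution of nonlinear random matrices\\ by exchange of rank-one terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benigni and P\'ech\'e on the limiting
eigenvalue distribution of $M=\frac1m YY^*$, where $Y=f(WX/\sqrt{n_0})$ and $W$, $X$
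have i.i.d.\ entries. The product $WX$ is a sum of independent rank-one matrices, each
with the mean and covariance of a matrix of independent signs. We exchange them for such
sign matrices, one at a time, inside the nonlinear part of $f$ only. This turns the
nonlinear part into independent noise, and the quartic equation for the Stieltjes
transform then follows from a $2\times2$ resolvent identity. The proof uses no graph
enumeration, cumulants or Hermite expansion, and no reduction to Gaussian entries. It
also needs weaker hypotheses: when $f$ is the ReLU, for instance, finite variance is enough.
\end{abstract}

\section{Introduction}

One layer of a neural network maps an $n_0\times m$ data matrix $X$ to the features
$Y=f(WX/\sqrt{n_0})$. Here $W$ is an $n_1\times n_0$ matrix of weights and the activation
function $f$ acts on each entry. The training error of ridge regression on these
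features is expressed through the resolvent of $\frac1m Y^*Y$. One therefore wants to
know the empirical eigenvalue distribution (e.e.d.) of this matrix, or equivalently of
$M=\frac1m YY^*$, when $n_0$, $n_1$ and $m$ are large and comparable.

For Gaussian $W$ and $X$, Pennington and Worah \cite{PW17} found that the Stieltjes
transform of the limit solves a quartic equation, in which $f$ enters through two numbers
only. Benigni and P\'ech\'e \cite{BP21} proved this for general light-tailed entries and
analytic $f$. They compute all moments for polynomial $f$ by counting cactus graphs, and
then let the degree grow with the dimension. P\'ech\'e \cite{Pec19} identified the limit
with that of a linear model, a multiple of $WX$ plus independent noise. Piccolo and
Schr\"oder \cite{PS21} gave a resolvent proof, which rests on estimating the joint
cumulants of the entries of $Y$. Moment computations also underlie the extensions to
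variance profiles \cite{DM24}, heavy tails \cite{GP25} and complex entries \cite{Kan26}.

A second approach conditions on one factor and views the result as a sample covariance
matrix in the sense of \cite{BZ08}. One must then prove that quadratic forms in the
features concentrate, and approximate the covariance of the features. This is done in
\cite{LLC18,FW20,Cho23} when the other factor is Gaussian, or a Lipschitz function of a
Gaussian matrix. The recent work \cite{FMPW26} proves local laws in this framework beyond
the Gaussian case.

\medskip
Our aim is a proof of the main theorem of \cite{BP21} which needs neither the high-order
correlations of $Y$ nor any analysis of its columns. Up to a constant, write
$f(x)=ax+g(x)$, with $g$ orthogonal to $1$ and $x$ for the Gaussian measure. Write also
$WX=\sum_\ell w_\ell x_\ell^*$. The entries of $w_\ell x_\ell^*$ are centered and
uncorrelated, so to second order this matrix looks like one with independent entries. We
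replace it by such a matrix inside $g$ and leave the linear part as it is. A Taylor
expansion bounds the cost of this step by the operator norm of a single matrix, whose
entries are proportional to values of $g'$. Since $g'$ has Gaussian mean zero, that norm is
small by the central limit theorem in $\R^4$. After $n_0$ steps we have reached a linear model.

The exchange method is Lindeberg's \cite{Lin22}; see \cite{Cha06} for its use with
resolvents. For nonlinear models it has been applied to the entries of the data
\cite{DV13} and to whole feature vectors \cite{HL23}. Comparing a sum of independent
matrices with a Gaussian matrix of the same covariance is the theme of \cite{BvH24}, and of
central limit theorems for Wishart matrices of very large inner dimension \cite{BG18}.
What we have not found in earlier work is the exchange along the inner dimension, carried
out in the nonlinear part alone (Lemma~\ref{lem:exchange}). The other ingredients are
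familiar. Splitting off the linear part of $f$ and approximating the rest in $L^2$ goes back to
\cite{CS13}. Bounding a norm by four-cycles is as in \cite{CGW89}, and obtaining
concentration from rank inequalities is as in \cite{GL09}. The linear model is of
information-plus-noise type \cite{DS07}, and we solve it by a variant of the rank-one
argument of \cite{MP67}. No result from these papers is used without proof.

\section{Model and results}

Let $W\in\R^{n_1\times n_0}$ and $X\in\R^{n_0\times m}$ be independent. Each has i.i.d.\
entries with a fixed centered law, and the variances $\sigma_w^2$ and $\sigma_x^2$ are
finite and positive. The dimensions $n_0$ and $n_1$ are functions of $m$, and as $m\to\infty$,
\[
\frac{n_0}{m}\to\phi\in(0,\infty),\qquad \frac{n_0}{n_1}\to\psi\in(0,\infty).
\]
For a Borel function $f:\R\to\R$, applied entrywise, we set
\[
Z=\frac{WX}{\sqrt{n_0}},\qquad Y=f(Z),\qquad M=\frac1m YY^*,
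\]
and we write $\mu_{n_1}$ for the e.e.d.\ of $M$. Our only assumption on $f$ is that
\begin{equation}\label{eq:assum}
f\text{ is continuous almost everywhere, and }
\big(f(Z_{11})^2\big)_{n_0\ge1}\text{ is uniformly integrable.}
\end{equation}
Throughout, $\xi$ is a standard Gaussian variable. By \eqref{eq:assum} and the central
limit theorem, $f(\sigma_w\sigma_x\xi)$ is square integrable, so we may define
\[
\theta_1=\Var f(\sigma_w\sigma_x\xi),\qquad
\theta_2=\big(\E[\xi f(\sigma_w\sigma_x\xi)]\big)^2 .
\]

\begin{theorem}\label{theo:conv}
Almost surely, $\mu_{n_1}$ converges weakly to a deterministic probability measure $\mu$
with compact support.
\end{theorem}

The matrices $YY^*$ and $Y^*Y$ have the same nonzero eigenvalues. Hence the e.e.d.\ of
$\frac1mY^*Y$ converges to $\tilde\mu=\frac\phi\psi\mu+(1-\frac\phi\psi)\delta_0$. For
$z\in\mathbb C\setminus[0,\infty)$ put
\[
G(z)=\int\frac{\D\mu(x)}{x-z},\qquad \tilde G(z)=\int\frac{\D\tilde\mu(x)}{x-z},\qquad
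H(z)=\frac{\psi-1}{\psi}-\frac z\psi G(z).
\]

\begin{theorem}\label{theo:eq}
For all $z\in\mathbb C\setminus[0,\infty)$,
\begin{equation}\label{eq:main}
\frac{H(z)}{z}=\frac1z+\frac{G(z)\tilde G(z)(\theta_1-\theta_2)}{\psi}
+\frac{G(z)\tilde G(z)\theta_2}{\psi-zG(z)\tilde G(z)\theta_2}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain the main theorem of \cite{BP21}. There the entries have tails
at most $e^{-\vartheta t^\alpha}$ with $\alpha>1$. The function $f$ is smooth, has Gaussian
mean zero, and satisfies $\sup_{[-A,A]}|f^{(k)}|\le C_fA^{c_fk}$ for all $k$ and all
$A\ge A_0$. The case $k=1$ shows that $f'$ and $f$ grow at most polynomially. Since
$W_{11}X_{11}$ has all moments, each moment of $Z_{11}$ is bounded in $n_0$. So $f(Z_{11})$
is bounded in $L^4$, and \eqref{eq:assum} holds. Integration by parts gives
$\theta_2=(\sigma_w\sigma_x\E f'(\sigma_w\sigma_x\xi))^2$, so $\theta_1$ and $\theta_2$ are
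the parameters of \cite{BP21}. That paper also contains a separate theorem on several
layers, which we do not discuss.
\end{remark}

\begin{remark}\label{rem:ui}
The variables $Z_{11}^2$ are always uniformly integrable: they converge in law, and their
mean equals that of the limit. Thus \eqref{eq:assum} holds, with no further condition on
the entries, whenever $f$ is continuous almost everywhere and $|f(x)|\le C(1+|x|)$.
Examples are the ReLU, the sigmoid and the sign function.
\end{remark}

Replacing $f$ by $f(\sigma_w\sigma_x\,\cdot)$, we assume from now on that
$\sigma_w=\sigma_x=1$. Section~\ref{sec:smooth} contains the core of the argument, for
bounded entries and a smooth activation. Section~\ref{sec:general} removes these
restrictions and concludes.

\section{Limiting e.e.d.\ when the entries are bounded and \texorpdfstring{$f$}{f} is smooth}
\label{sec:smooth}

We work at a point $z=-t$ of the negative axis, with $t>0$ fixed. For
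$A\in\R^{n_1\times m}$ let
\[
R(A)=(AA^*+t)^{-1},\qquad \tilde R(A)=(A^*A+t)^{-1},\qquad F(A)=\Tr R(A),
\]
and note that
\begin{equation}\label{eq:traces}
m-t\Tr\tilde R(A)=n_1-t\Tr R(A)=\Tr\big(R(A)AA^*\big).
\end{equation}
Given real numbers $a$ and $b$, consider the following system for
$(s,\tilde s)\in[0,1/t]^2$:
\begin{equation}\label{eq:system}
1-t\tilde s=\frac\phi\psi(1-ts),\qquad
1-ts=b^2P+\frac{\psi a^2P}{\psi+a^2P},\qquad\text{where }P=ts\tilde s.
\end{equation}
The first equation defines a segment of positive slope. Along it, $P$ increases from $0$
to $1/t$ while $1-ts$ decreases strictly to $0$. So there is exactly one solution, and we
call its first coordinate $s_{a,b}(t)$. By uniqueness and compactness, it is continuous in $b$.

\begin{theorem}\label{theo:smooth}
Suppose that the entries of $W$ and $X$ are bounded, and that $f(x)=ax+g(x)$ with
$g\in C_c^\infty(\R)$ and $\E g(\xi)=\E[\xi g(\xi)]=0$. Let $b^2=\E g(\xi)^2$. Then
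\[
\frac1{n_1}\E F\Big(\frac{Y}{\sqrt m}\Big)\longrightarrow s_{a,b}(t).
\]
\end{theorem}

The theorem is the combination of Lemmas~\ref{lem:exchange} and~\ref{lem:linear}, which are
stated under its hypotheses. Constants denoted by $C$ or implicit in $O(\cdot)$ do not
depend on the dimensions or on any index. Constants $C_t$ depend on $t$ only.

\subsection{Basic estimates}

We write $\|A\|_p$ for the $\ell^p$ norm of the singular values of $A$. Thus $\|A\|_\infty$
is the operator norm, $\|A\|_2$ is the Frobenius norm, and $\|A\|_1\le\sqrt{n_1}\|A\|_2$
for $A\in\R^{n_1\times m}$. We shall use the matrix
\begin{equation}\label{eq:K}
K(A)=\begin{pmatrix}\sqrt t&-A\\A^*&\sqrt t\end{pmatrix},\qquad
K(A)^{-1}=\begin{pmatrix}\sqrt t\,R(A)&R(A)A\\-A^*R(A)&\sqrt t\,\tilde R(A)\end{pmatrix}.
\end{equation}
Since $K(A)-\sqrt t$ is antisymmetric, $\|K(A)^{-1}\|_\infty\le t^{-1/2}$.

\begin{lemma}\label{lem:basic}
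The function $F$ has the following properties.
\begin{itemize}
\item[(i)] If $1\le k\le3$ and $\sum_{i\le k}1/p_i=1$, then
$|D^kF(A)[E_1,\dots,E_k]|\le C_t\prod_i\|E_i\|_{p_i}$. In particular,
$|F(A)-F(B)|\le C_t\sqrt{n_1}\,\|A-B\|_2$.
\item[(ii)] $|F(A)-F(B)|\le C_t\rank(A-B)$.
\item[(iii)] Let $A$ be a function of $N$ independent random vectors, such that changing
one of them affects only one row or one column of $A$. Then
$\mathbb P(|F(A)-\E F(A)|\ge x)\le2e^{-x^2/(C_tN)}$ for all $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on the first $n_1$ coordinates, so that
$F=t^{-1/2}\Tr(\Pi K^{-1})$. We have $K(A+E)=K(A)+\hat E$, where $\hat E$ is linear in $E$
and has the nonzero singular values of $E$, each repeated twice. Hence
$D^kF(A)[E_1,\dots,E_k]$ is a sum of $k!$ terms
$\pm t^{-1/2}\Tr(\Pi K^{-1}\hat E_{i_1}K^{-1}\cdots\hat E_{i_k}K^{-1})$, and (i) is
H\"older's inequality for the norms $\|\cdot\|_p$. For (ii), the matrix
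$K(A)^{-1}-K(B)^{-1}$ has norm at most $2t^{-1/2}$ and rank at most $2\rank(A-B)$.
Finally, McDiarmid's inequality \cite{McD89} says that a function of $N$ independent
variables, which moves by at most $c$ when one of them is changed, deviates from its mean
by $x$ with probability at most $2e^{-2x^2/(Nc^2)}$. So (iii) follows from (ii).
\end{proof}

\subsection{Exchange of the rank-one terms}

Let $w_\ell$ be the $\ell$-th column of $W$ and $x_\ell^*$ the $\ell$-th row of $X$, and put
$U_\ell=w_\ell x_\ell^*$. Let $V_1,\dots,V_{n_0}$ be $n_1\times m$ matrices of independent
uniform signs, independent of each other and of $(W,X)$. Then
\[
Z=\frac1{\sqrt{n_0}}\sum_{\ell=1}^{n_0}U_\ell,\qquad\text{and we define}\qquad
Z'=\frac1{\sqrt{n_0}}\sum_{\ell=1}^{n_0}V_\ell .
\]
The matrix $Z'$ has i.i.d.\ entries and is independent of $Z$. Both $T=U_\ell$ and
$T=V_\ell$ have bounded entries and satisfy
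\begin{equation}\label{eq:match}
\E T_{ij}=0,\qquad \E[T_{ij}T_{i'j'}]=\delta_{ii'}\delta_{jj'}.
\end{equation}

\begin{lemma}\label{lem:exchange}
We have
\[
\E F\Big(\frac{aZ+g(Z)}{\sqrt m}\Big)-\E F\Big(\frac{aZ+g(Z')}{\sqrt m}\Big)=o(n_0).
\]
\end{lemma}

\begin{proof}
Fix $\ell$ and let $S=n_0^{-1/2}\big(\sum_{k<\ell}V_k+\sum_{k>\ell}U_k\big)$. For
$T\in\{U_\ell,V_\ell\}$ and $\rho,\tau\in[0,1]$, set
\[
A(\rho,\tau)=\frac a{\sqrt m}\Big(Z-\frac{(1-\rho)U_\ell}{\sqrt{n_0}}\Big)
+\frac1{\sqrt m}\,g\Big(S+\frac{\tau T}{\sqrt{n_0}}\Big),\qquad
\Phi_T(\rho,\tau)=F(A(\rho,\tau)).
\]
The difference in the lemma is the telescoping sum over $\ell$ of
$\E\Phi_{U_\ell}(1,1)-\E\Phi_{V_\ell}(1,1)$. We show that each of these terms is $o(1)$,
uniformly in $\ell$.

\medskip\noindent\emph{Step 1: the main terms agree.} Write
\[
\Phi_T(1,1)=\Phi_T(1,0)+\Phi_T(0,1)-\Phi_T(0,0)
+\int_0^1\!\!\int_0^1\partial_\rho\partial_\tau\Phi_T\,\D\rho\,\D\tau,
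\]
and expand $\Phi_T(0,1)-\Phi_T(0,0)$ by Taylor's formula. This gives
\[
\Phi_T(1,1)=\Phi_T(1,0)+\partial_\tau\Phi_T(0,0)+\tfrac12\partial_\tau^2\Phi_T(0,0)
+\mathcal E_T,\qquad
|\mathcal E_T|\le\sup_{\rho,\tau}
\big(|\partial_\rho\partial_\tau\Phi_T|+|\partial_\tau^3\Phi_T|\big).
\]
The first term does not depend on $T$. The next two are a linear and a quadratic form in
the entries of $T$. Their coefficients are functions of $(U_k,V_k)_{k\neq\ell}$, because
$U_\ell$ is absent from the linear part when $\rho=0$. By independence and
\eqref{eq:match}, their expectations are the same for $T=U_\ell$ and $T=V_\ell$. It remains
to prove that $\E|\mathcal E_T|=o(1)$.

\medskip\noindent\emph{Step 2: the error is bounded by one operator norm.} The matrix
$\partial_\rho A=aU_\ell/\sqrt{n_0m}$ has rank at most one and entries $O(1/n_0)$, so
$\|\partial_\rho A\|_1\le C$. Let primes on $A$ denote derivatives in $\tau$. The entries
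of the $k$-th such derivative are $O(n_0^{-(k+1)/2})$, so
\[
\|A'\|_2\le C,\qquad\|A''\|_2\le Cn_0^{-1/2},\qquad
\|A'''\|_1\le\sqrt{n_1}\,\|A'''\|_2\le Cn_0^{-1/2}.
\]
Since $\partial_\rho\partial_\tau A=0$, the chain rule and Lemma~\ref{lem:basic}(i) give
\begin{align*}
|\partial_\rho\partial_\tau\Phi_T|&\le C\|\partial_\rho A\|_1\|A'\|_\infty
\le C\|A'\|_\infty,\\
|\partial_\tau^3\Phi_T|&\le
C\big(\|A'\|_\infty\|A'\|_2^2+\|A'\|_2\|A''\|_2+\|A'''\|_1\big)
\le C\big(\|A'\|_\infty+n_0^{-1/2}\big).
\end{align*}
Let $\Delta$ be the value of $A'$ at $\tau=0$. The bound on $A''$ shows that
$\|A'-\Delta\|_\infty\le Cn_0^{-1/2}$. Hence
\[
|\mathcal E_T|\le C\big(\|\Delta\|_\infty+n_0^{-1/2}\big),\qquad\text{where}\quad
\Delta_{ij}=\frac{g'(S_{ij})\,T_{ij}}{\sqrt{n_0m}}.
\]

\medskip\noindent\emph{Step 3: this norm is small.} We have
\[
\E\|\Delta\|_\infty^4\le\E\Tr\big((\Delta\Delta^*)^2\big)
=\sum_{i,i',j,j'}\E[\Delta_{ij}\Delta_{ij'}\Delta_{i'j}\Delta_{i'j'}].
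\]
The $O(n_0^3)$ terms with $i=i'$ or $j=j'$ contribute $O(1/n_0)$. For the others, we use
that $T$ is bounded and independent of $S$, and that the law of $S$ is invariant under
permutations of rows and of columns. We obtain
\begin{equation}\label{eq:cycle}
\E\|\Delta\|_\infty^4\le\frac C{n_0}
+C\,\big|\E[g'(S_{11})g'(S_{12})g'(S_{21})g'(S_{22})]\big|.
\end{equation}
The vector $\sqrt{n_0}\,(S_{11},S_{12},S_{21},S_{22})$ is a sum of $n_0-1$ independent,
uniformly bounded vectors. By \eqref{eq:match} they are centered with identity covariance.
So for any choice of $\ell=\ell(m)$, the central limit theorem shows that
$(S_{11},S_{12},S_{21},S_{22})$ converges in law to a standard Gaussian vector. The
expectation on the right of \eqref{eq:cycle} therefore tends to
\[
\big(\E g'(\xi)\big)^4=\big(\E[\xi g(\xi)]\big)^4=0 .
\]
As $\ell(m)$ is arbitrary, $\E\|\Delta\|_\infty\to0$ uniformly in $\ell$.
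\end{proof}

\begin{remark}
The condition $\E[\xi g(\xi)]=0$ is used only in the last display. For the linear part of
$f$, the analogue of $\Delta$ would be $aU_\ell/\sqrt{n_0m}$, whose norm is of order $|a|$.
This is why the linear part must be left in place.
\end{remark}

\subsection{The self-consistent equation for the linear model}

\begin{lemma}\label{lem:linear}
We have
\[
\frac1{n_1}\E F\Big(\frac{aZ+g(Z')}{\sqrt m}\Big)\longrightarrow s_{a,b}(t).
\]
\end{lemma}

\begin{proof}
Let $\Theta=g(Z')-\E g(Z')$. Its entries are i.i.d., bounded and centered, and their
variance tends to $b^2$ by the central limit theorem. The matrix $\E g(Z')$ has rank at
most one, so by Lemma~\ref{lem:basic}(ii) it is enough to treat $A=(aZ+\Theta)/\sqrt m$. Put
\[
s=\frac1{n_1}\E\Tr R(A),\qquad\tilde s=\frac1m\E\Tr\tilde R(A),\qquad P=ts\tilde s .
\]
We show that every limit point of $(s,\tilde s)\in[0,1/t]^2$ solves \eqref{eq:system}. The
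first equation there follows from \eqref{eq:traces}. For the second, write $A$ as a sum of
$n_0+m$ matrices $uv^*$, of two types:
\[
\text{(I)}\quad u=\frac{aw_\ell}{\sqrt{n_0}},\quad v=\frac{x_\ell}{\sqrt m}\quad(\ell\le n_0);
\qquad\qquad
\text{(II)}\quad u=\frac{\Theta e_j}{\sqrt m},\quad v=e_j\quad(j\le m).
\]
Inserting this sum for the factor $A^*$ in \eqref{eq:traces} gives
\begin{equation}\label{eq:sum}
n_1(1-ts)=\sum_{(u,v)}\E[u^*R(A)Av].
\end{equation}

Fix one pair $(u,v)$ and let $B=A-uv^*$. Then $K(A)=K(B)+QJQ^*$, with
$Q=\left(\begin{smallmatrix}u&0\\0&v\end{smallmatrix}\right)$ and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By \eqref{eq:K},
\[
\Gamma_B:=Q^*K(B)^{-1}Q=
\begin{pmatrix}\sqrt t\,u^*R(B)u&u^*R(B)Bv\\-u^*R(B)Bv&\sqrt t\,v^*\tilde R(B)v\end{pmatrix}
=:\begin{pmatrix}\alpha_B&\beta_B\\-\beta_B&\tilde\alpha_B\end{pmatrix}.
\]
Define $\Gamma_A$ and its entries in the same way, so that the summand in \eqref{eq:sum} is
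$\E\beta_A$. All these entries are bounded, because $|u|,|v|\le C$. The resolvent identity
gives $\Gamma_B=\Gamma_A+\Gamma_BJ\Gamma_A$, and its second column reads
\begin{equation}\label{eq:two}
\beta_A=\alpha_B\tilde\alpha_A+\beta_B(1-\beta_A),\qquad
\tilde\alpha_A=\tilde\alpha_B(1-\beta_A)-\beta_B\tilde\alpha_A .
\end{equation}

Write $\simeq$ between two quantities whose difference tends to $0$ in $L^1$. By symmetry,
such relations are uniform over the pairs of a given type. The vector $u$ is independent
of $(B,v)$, and its entries are i.i.d., centered and $O(n_0^{-1/2})$. It follows that
$\E\beta_B^2\le C/n_0$. It also follows that, given $B$, the form $u^*R(B)u$ has mean
$\E|u|^2\cdot F(B)/n_1$ and variance at most $Cn_0^{-2}\|R(B)\|_2^2\le C/n_0$. Moreover
$F(B)/n_1\simeq F(A)/n_1\simeq s$. This is Lemma~\ref{lem:basic}(ii) and (iii), the
independent vectors being the rows of $W$ and $\Theta$ and the columns of $X$. Thus
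\[
\beta_B\simeq0,\qquad\alpha_B\simeq\sqrt t\,s\,\E|u|^2,\qquad\text{and}\qquad
\beta_A\simeq\alpha_B\tilde\alpha_A\quad\text{by \eqref{eq:two}}.
\]

For type (I), $\E|u|^2\to a^2/\psi$. The same argument applied to $v$, with
\eqref{eq:traces}, gives $\tilde\alpha_B\simeq\sqrt t\,\tilde s$. By the second identity in
\eqref{eq:two},
\[
\beta_A\simeq\alpha_B\tilde\alpha_B(1-\beta_A)\simeq\frac{a^2P}{\psi}(1-\beta_A),
\qquad\text{so}\qquad \E\beta_A=\frac{a^2P}{\psi+a^2P}+o(1).
\]
For type (II), $\E|u|^2\to b^2\phi/\psi$. Also $\tilde\alpha_A=\sqrt t\,\tilde R(A)_{jj}$,
which has mean $\sqrt t\,\tilde s$ by symmetry. So
\[
\E\beta_A=\frac\phi\psi\,b^2P+o(1).
\]
There are $n_0\sim\psi n_1$ pairs of type (I) and $m\sim(\psi/\phi)n_1$ pairs of type (II).
Dividing \eqref{eq:sum} by $n_1$ gives the second equation of \eqref{eq:system} up to $o(1)$.
\end{proof}

\section{Proof of Theorems~\ref{theo:conv} and~\ref{theo:eq} in the general case}
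\label{sec:general}

We now assume only finite variances and \eqref{eq:assum}. Write
\[
f(x)=c+ax+f_\perp(x),\qquad c=\E f(\xi),\qquad a=\E[\xi f(\xi)].
\]
Then $f_\perp$ is orthogonal to $1$ and $x$ for the Gaussian measure. We have $a^2=\theta_2$,
and we set $b=\|f_\perp(\xi)\|_{L^2}$, so that $b^2=\theta_1-\theta_2$.

\subsection{Approximation of the activation and of the entries}

Let $\varepsilon>0$. There is $g\in C_c^\infty$ with $\E g(\xi)=\E[\xi g(\xi)]=0$ and
$\|(f_\perp-g)(\xi)\|_{L^2}\le\varepsilon$. To see this, fix an even $h_0$ and an odd $h_1$
in $C_c^\infty$ with $\E h_0(\xi)=\E[\xi h_1(\xi)]=1$. Take $h\in C_c^\infty$ close enough to
$f_\perp$ in this $L^2$ norm, and let $g=h-\E[h(\xi)]h_0-\E[\xi h(\xi)]h_1$. Put
$\hat f(x)=ax+g(x)$ and $b_\varepsilon=\|g(\xi)\|_{L^2}$, so that
$|b_\varepsilon-b|\le\varepsilon$.

Next, truncate the entries of $W$ and $X$ at a level $L$, then center and normalize them.
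Call the resulting matrices $\hat W$ and $\hat X$, and let $\hat Z=\hat W\hat X/\sqrt{n_0}$. The
quantity
\[
\E(Z_{11}-\hat Z_{11})^2=\E(W_{11}X_{11}-\hat W_{11}\hat X_{11})^2
\]
does not depend on $n_0$, and it tends to $0$ as $L\to\infty$. Since $\hat f$ is Lipschitz,
we can fix $L$ such that $\|\hat f(Z_{11})-\hat f(\hat Z_{11})\|_{L^2}\le\varepsilon$ for
all $n_0$.

By \eqref{eq:assum} and Remark~\ref{rem:ui}, the variables $(f_\perp-g)^2(Z_{11})$ are
uniformly integrable and converge in law to $(f_\perp-g)^2(\xi)$. So their means converge.
As $f-c=\hat f+(f_\perp-g)$, we obtain
\[
\limsup_{m\to\infty}\|f(Z_{11})-c-\hat f(\hat Z_{11})\|_{L^2}\le2\varepsilon .
\]
Subtracting $c$ from every entry is a perturbation of rank at most one. Therefore
Lemma~\ref{lem:basic}(i) and (ii) give
\[
\frac1{n_1}\Big|\E F\Big(\frac{Y}{\sqrt m}\Big)-\E F\Big(\frac{\hat f(\hat Z)}{\sqrt m}\Big)\Big|
\le\frac{C_t}{n_1}+C_t\|f(Z_{11})-c-\hat f(\hat Z_{11})\|_{L^2}.
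\]
Theorem~\ref{theo:smooth} applies to $\hat f(\hat Z)$, with limit
$s_{a,b_\varepsilon}(t)$. Letting $m\to\infty$ and then $\varepsilon\to0$, we conclude that
\begin{equation}\label{eq:mean}
\frac1{n_1}\E F\Big(\frac Y{\sqrt m}\Big)\longrightarrow s_{a,b}(t)\qquad\text{for every }t>0.
\end{equation}

\subsection{Almost sure convergence}

Changing a row of $W$ affects one row of $Y$, and changing a column of $X$ affects one
column. So Lemma~\ref{lem:basic}(iii) applies with $N=n_1+m$. By \eqref{eq:mean} and the
Borel--Cantelli lemma, almost surely
\[
\int\frac{\D\mu_{n_1}(x)}{x+t}=\frac1{n_1}F\Big(\frac Y{\sqrt m}\Big)
\longrightarrow s_{a,b}(t)\qquad\text{for all rational }t>0.
\]
On this event, every vague limit point $\mu$ of $(\mu_{n_1})$ is a measure on $[0,\infty)$
whose Stieltjes transform equals $s_{a,b}(t)$ at these points $-t$. By analytic
continuation and Stieltjes inversion, this determines $\mu$. Hence $\mu$ is deterministic
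and the whole sequence converges vaguely. By \eqref{eq:system},
\[
0\le1-ts_{a,b}(t)\le(a^2+b^2)P\le\theta_1/t .
\]
Letting $t\to\infty$ shows that $\mu$ has mass one, so the convergence is weak.

\subsection{The equation and the support}

Let $P(z)=-zG(z)\tilde G(z)$. By the definition of $\tilde\mu$, the pair
$(G(-t),\tilde G(-t))$ is the solution of \eqref{eq:system} for rational $t>0$. At $z=-t$
we thus have
\begin{equation}\label{eq:final}
1+zG=(\theta_1-\theta_2)P+\frac{\psi\theta_2P}{\psi+\theta_2P}.
\end{equation}
After multiplication by $\psi+\theta_2P$, this identity extends analytically to
$\mathbb C\setminus[0,\infty)$. At a zero of $\psi+\theta_2P$ it would read $0=-\psi^2$, so
there is no such zero, and \eqref{eq:final} holds on the whole domain. Since
$1+zG=\psi(1-H)$, dividing \eqref{eq:final} by $-\psi z$ gives \eqref{eq:main}. This proves
Theorem~\ref{theo:eq}.

It remains to show that the support is compact. In the variables $\zeta=-1/z$ and
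$y=-zG(z)$, equation \eqref{eq:final} becomes
\[
1-y-(\theta_1-\theta_2)P-\frac{\psi\theta_2P}{\psi+\theta_2P}=0,\qquad
P=\zeta y\Big(1-\frac\phi\psi(1-y)\Big).
\]
At $\zeta=0$ the left side is $1-y$. By the implicit function theorem, the solutions near
$(\zeta,y)=(0,1)$ form the graph of a function $y(\zeta)$, which is holomorphic in a disc
$|\zeta|<1/r$ and real for real $\zeta$. Now $-zG(z)\to1$ as $z\to-\infty$. So
$G(z)=-y(-1/z)/z$ for large negative $z$, and hence on the connected set
$\{|z|>r\}\setminus[0,\infty)$. Thus $G$ extends analytically across $(r,\infty)$ with real
values there. By Stieltjes inversion, $\mu((r,\infty))=0$. This completes the proof of
Theorem~\ref{theo:conv}.\qed

\end{document}
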